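\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[hmargin=3cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\calV}{\mathcal V}
\newcommand{\calC}{\mathcal C}
\newcommand{\KLK}{\mathcal{KLK}}
\newcommand{\sg}{\mathsf g}
\newcommand{\sR}{\mathsf R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sW}{\mathsf W}
\newcommand{\sw}{\mathsf w}
\newcommand{\sfb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Nor}{Nor}
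\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\glob}{glob}

\begin{document}

\title[The Weyl tube theorem for K\"ahler manifolds: a short proof]
{A short proof of the Weyl tube theorem for K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernig, Fu, Solanes and Wannerer proved that the smooth valuations on a
K\"ahler manifold of dimension $n$ contain a canonical copy of the algebra
$\Val^{\U(n)}$, compatible with K\"ahler embeddings. We give a short proof of
this theorem and of its counterpart for curvature measures. A Gaussian integral
defines the hermitian intrinsic volumes on every riemannian manifold with a
closed $2$-form $F$. They commute with restriction to real submanifolds and are
polynomial in $F$. Once $F$ is scaled down, the manifold embeds locally in
$\CC^N$, so the multiplication table is inherited from flat space. This also
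extends the Weyl principle to real submanifolds of K\"ahler manifolds,
answering a question of the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lipschitz-Killing curvatures}
By a theorem of Weyl \cite{weyl}, the restrictions of the intrinsic volumes of
$\RR^N$ to a submanifold depend only on the induced metric. Alesker noticed
what this means for the algebra $\calV(M)$ of smooth valuations on a riemannian
manifold $M$ (see \cite[\S2]{bfs}). By Nash's theorem, $M$ is a submanifold of
some $\RR^N$. Restriction respects the Alesker product, so the restricted
intrinsic volumes span a subalgebra of $\calV(M)$. By Weyl's theorem this
\emph{Lipschitz-Killing algebra} does not depend on the embedding.

\subsection{The K\"ahler case}
Let $\Val^{\U(n)}$ be the algebra of smooth valuations on $\CC^n$ that are
invariant under translations and unitary maps. Alesker asked for a K\"ahler
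counterpart of the Lipschitz-Killing algebra, and Bernig, Fu, Solanes and
Wannerer found one.

\begin{maintheorem}[\cite{bfsw}]\label{thm:A}
Every K\"ahler manifold $M$ of complex dimension $n$ carries a canonical
subalgebra $\KLK(M)\subset\calV(M)$, together with an isomorphism of algebras
$r_M\colon\Val^{\U(n)}\to\KLK(M)$. If $M'\hookrightarrow M$ is a holomorphic
isometric embedding and $n'=\dim_\CC M'$, then restriction maps $\KLK(M)$ onto
$\KLK(M')$, and
\[
 r_M(\mu)|_{M'}=r_{M'}(\mu|_{\CC^{n'}}),\qquad \mu\in\Val^{\U(n)}.
\]
\end{maintheorem}

\subsection{Local setting}
The smooth curvature measures on $M$ form a $\calV(M)$-module $\calC(M)$, and
the invariant ones on $\CC^n$ form a $\Val^{\U(n)}$-module $\Curv^{\U(n)}$. The
second main result of \cite{bfsw} localizes the first.

\begin{maintheorem}[\cite{bfsw}]\label{thm:B}
Every K\"ahler manifold $M$ of complex dimension $n$ carries a canonical
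$\KLK(M)$-submodule $\widetilde{\KLK}(M)\subset\calC(M)$, together with a
linear bijection $R_M\colon\Curv^{\U(n)}\to\widetilde{\KLK}(M)$ satisfying
$R_M(\mu\cdot\Phi)=r_M(\mu)\cdot R_M(\Phi)$. For $M'\hookrightarrow M$ as
above, restriction maps $\widetilde{\KLK}(M)$ onto $\widetilde{\KLK}(M')$, and
\[
 R_M(\Phi)|_{M'}=R_{M'}(\Phi|_{\CC^{n'}}),\qquad \Phi\in\Curv^{\U(n)}.
\]
\end{maintheorem}

The purpose of this paper is to give a short proof of both theorems.

\subsection{Our approach}
A K\"ahler manifold usually has no holomorphic isometric embedding in $\CC^N$,
even locally, so the riemannian argument seems to be unavailable. The proof in
\cite{bfsw}, the only earlier one known to us, gets around this as follows. A
computation of Rumin differentials and an analysis of the product formula of
\cite{ab} show that the relevant products depend polynomially on the curvature
tensor. The curvature tensors of complex submanifolds of $\CC^N$ form a set
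with interior points, so these submanifolds determine the products. The
relations valid in dimension $n$ come from the structure of an auxiliary
algebra, the Gray algebra, which is found using representation theory and
identities for Catalan numbers.

We show that the riemannian argument does work if the complex structure is
forgotten, and the metric $g$ and the K\"ahler form $F$ are treated as
independent data. Let
\[
 \Val^{\U(\infty)}=\bigoplus_k\varprojlim_n\Val_k^{\U(n)},\qquad
 \Curv^{\U(\infty)}=\bigoplus_k\varprojlim_n\Curv_k^{\U(n)},
\]
where $k$ is the degree of homogeneity and the limits are taken along
restrictions. The first space is an algebra and the second is a module over it.

\begin{maintheorem}\label{thm:C}
For every riemannian manifold $M$ with a closed $2$-form there are linear maps
$\Val^{\U(\infty)}\to\calV(M)$, $\mu\mapsto\mu^M$, and
$\Curv^{\U(\infty)}\to\calC(M)$, $\Phi\mapsto\Phi^M$, such that:
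\begin{enumerate}
\item for $M=\CC^n$ with its K\"ahler form, they are the natural projections;
\item $\mu^M|_{M'}=\mu^{M'}$ and $\Phi^M|_{M'}=\Phi^{M'}$ for every real
submanifold $M'\subset M$ with the induced metric and $2$-form;
\item $\chi^M=\chi$, $(\mu\cdot\nu)^M=\mu^M\cdot\nu^M$ and
$(\mu\cdot\Phi)^M=\mu^M\cdot\Phi^M$.
\end{enumerate}
\end{maintheorem}

This answers Problem (3) in \cite[\S8]{bfsw}, which asks whether the Weyl
principle extends to a class containing the real submanifolds of K\"ahler
manifolds.

The argument has three steps. First, we define the maps by an explicit Gaussian
integral, for which (2) amounts to completing a square. Second, for small
$\eps>0$ the triple $(M,g,\eps F)$ is locally a \emph{real} submanifold of
$\CC^N$, so it satisfies (3). Since (3) is polynomial in $\eps$, it holds for
$\eps=1$ too. Third, on a K\"ahler manifold of dimension $n$ the relations of
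$\Val^{\U(n)}$ hold because a sum of $n$ commuting elements of square zero has
vanishing $(n+1)$st power.

We need no formula for the Alesker product, no Rumin differential, no study of
curvature tensors and no Gray algebra. The results that we quote are the formal
properties (V1), (V2) of valuations and the flat bases (V3) in Section
\ref{sec:background}, all older than \cite{bfsw}, and Nash's theorem. The last
is only a convenience: Remark \ref{rem:nash} replaces it by an elementary
argument. A reader interested only in Theorem \ref{thm:A} may skip everything
involving the symbols $\sfb$, $B_{k,q}$ and $N_{k,q}$.

Several ingredients are borrowed. From \cite{bfsw} we take the description of
curvature measures by double forms, which builds on Gray \cite{gray}, the proof
of the Weyl principle by fiber integration and the Gauss equation, the proof of
injectivity by leading terms, and the idea of extending identities from the
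embedded case by polynomiality. Our Gaussian is, up to conventions, the one in
the Thom form of Mathai and Quillen \cite{mq}, \cite[\S1.6]{bgv}. That exact
$2$-forms are induced from $\CC^N$ is classical (see \cite{tischler}), and
$C^1$ maps inducing both a metric and a symplectic form were studied by D'Ambra
and Loi \cite{dl}. The new points are the formula in Definition \ref{def:main}
and the rescaling of $F$ with $g$ held fixed.

\section{Background on valuations and curvature measures}\label{sec:background}

In this section we fix notation and state the facts about valuations that will
be used. Manifolds are smooth and oriented. We omit wedge signs, as well as
pullbacks along bundle projections.

\subsection{Valuations on manifolds}
Let $(M,g)$ be a riemannian manifold of real dimension $m$ and $A\subset M$ a
compact submanifold with corners. Let $\Nor(A)\subset TM$ be the set of all
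$\xi\in T_xM$, $x\in A$, such that $g(\xi,\cdot)\le0$ on the tangent cone of
$A$ at $x$. Its unit vectors form the normal cycle $\nc(A)$ in the sphere
bundle $SM$. Thus $\Nor(A)$ is the union of $A$, lying in the zero section, and
the cone $(0,\infty)\times\nc(A)$. It is a piecewise smooth $m$-cycle, oriented
so that the exponential map preserves orientation near $A$; see
\cite[\S3]{fu}.

A \emph{smooth curvature measure} is a functional
\[
 \Phi(A,f)=\int_Af\phi+\int_{\nc(A)}f\omega,\qquad f\in C^\infty(M),
\]
with $\phi\in\Omega^m(M)$ and $\omega\in\Omega^{m-1}(SM)$. A \emph{smooth
valuation} is a functional of the form $\glob\Phi=\Phi(\cdot,1)$. Both are
restricted to a submanifold $M'$ by evaluating on sets $A\subset M'$. We use
the following facts; see \cite{af,alesker_ig}, \cite[\S3]{alesker_survey} and
\cite[\S2.2]{bfs}.

\begin{itemize}
\item[(V1)] $\calV(M)$ is a commutative algebra whose unit is the Euler
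characteristic $\chi$, and $\calC(M)$ is a module over it, with
$(\mu\cdot\Phi)(\cdot,f)=\mu\cdot\Phi(\cdot,f)$. These spaces and products
depend only on the smooth structure of $M$. The products commute with
restriction to embedded submanifolds, including open subsets.
\item[(V2)] A smooth valuation or curvature measure that vanishes on each
member of an open cover is zero.
\end{itemize}

Call a differential form $\psi$ on $TM$, possibly of mixed degree,
\emph{Gaussian} if it is $e^{-\pi|\xi|^2}$ times a form whose coefficients are
polynomial along the fibers. Put
\[
 [\psi](A,f)=\int_{\Nor(A)}f\psi ,
\]
where only the component of degree $m$ is integrated. This is a smooth
curvature measure: $\phi$ is the restriction of $\psi$ to the zero section, and
$\omega$ is its integral along rays. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
 [d\psi](A,f)=-\int_{\Nor(A)}df\,\psi .
\end{equation}

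\subsection{Unitarily invariant valuations}
Let $x_1,\dots,x_{2n}$ be the standard real coordinates on $\CC^n$ and
$\xi_1,\dots,\xi_{2n}$ the fiber coordinates on $T\CC^n$. Put
\[
 F=\sum_jdx_{2j-1}dx_{2j},\qquad
 \vartheta=\sum_jd\xi_{2j-1}d\xi_{2j},\qquad
 \beta=\sum_j(\xi_{2j-1}dx_{2j}-\xi_{2j}dx_{2j-1}).
\]
In \cite{bf,bfs} the forms $\vartheta,d\beta,F$ are called
$\theta_0,\theta_1,\theta_2$. For $0\le2q\le k$ and $k-q\le n$ let
\[
 \Theta_{k,q}=\frac{(d\beta)^{k-2q}F^q\vartheta^{n-k+q}}{(k-2q)!\,q!\,(n-k+q)!},
 \qquad
 \Xi_{k,q}=\frac{\beta\,(d\beta)^{k-2q-1}F^q\vartheta^{n-k+q}}{(k-2q)!\,q!\,(n-k+q)!}.
\]
The second form is defined only for $2q<k$, and then
$d\Xi_{k,q}=\Theta_{k,q}$. With $\kappa_j$ the volume of the unit ball in
$\RR^j$, put
\begin{align*}
 \Delta_{k,q}(A,f)&=\frac1{\kappa_{2n-k}}\int_{\Nor(A)\cap\{|\xi|\le1\}}f\,\Theta_{k,q},
 &\mu_{k,q}&=\glob\Delta_{k,q},\\
 B_{k,q}(A,f)&=\frac1{\kappa_{2n-k}}\int_{\nc(A)}f\,\Xi_{k,q},
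 &N_{k,q}&=\Delta_{k,q}-B_{k,q}.
\end{align*}
All of these are homogeneous of degree $k$. The $\mu_{k,q}$ are the
\emph{hermitian intrinsic volumes}. (In \cite{bfs}, $\Delta_{k,q}$ is written
with the radial integration carried out.) The next statement is in
\cite[\S3]{bf} and \cite[\S3.1]{bfs}, and rests on work of Alesker
\cite{alesker_un} and Park \cite{park}.

\begin{itemize}
\item[(V3)] The $\mu_{k,q}$ with $0\le2q\le k$ and $k-q\le n$ form a basis of
$\Val^{\U(n)}$. The $\Delta_{k,q}$ with the same indices, together with the
$N_{k,q}$ with $0\le2q<k$ and $k-q<n$, form a basis of $\Curv^{\U(n)}$.
\end{itemize}

\section{Gaussian double forms}

Here we prove the Weyl lemma on which everything else rests. Throughout this
section $(M,g)$ is a riemannian manifold of dimension $m$, and $F$ is any
$2$-form on $M$.

\subsection{Double forms on the tangent bundle}
A \emph{double form} of type $(i,j)$ is an $i$-form on $TM$ with values in the
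pullback of $\bigwedge^jT^*M$. The product is
$(a\otimes b)(a'\otimes b')=aa'\otimes bb'$, and an ordinary form $a$ is
identified with $a\otimes1$. A sum of double forms with $i+j$ even is called
\emph{even}. Even double forms commute with each other. For a double form
$\bm\eta$, define the ordinary form $\tp{\bm\eta}$ by requiring that
$\tp{\bm\eta}\otimes\mathrm{vol}_M$ be the part of $\bm\eta$ with $j=m$.

Let $e_1,\dots,e_m$ be a local positive orthonormal frame of $M$, with coframe
$\theta_i$ and fiber coordinates $\xi_i$. Let $\omega_{ij}=g(e_i,\nabla e_j)$
and $\Omega_{ij}=d\omega_{ij}+\sum_l\omega_{il}\omega_{lj}$ be the Levi-Civita
connection and curvature forms. The double forms
\begin{gather*}
 \sg=\sum_i\theta_i\otimes\theta_i,\qquad
 \bm\omega=\sum_i\Big(d\xi_i+\sum_j\omega_{ij}\xi_j\Big)\otimes\theta_i,\qquad
 \sR=\frac12\sum_{i,j}\Omega_{ij}\otimes\theta_i\theta_j,\\
 \beta=\sum_i\xi_i\,F(e_i,\cdot),\qquad
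 \nabla F=\sum_i\nabla_{e_i}F\otimes\theta_i
\end{gather*}
do not depend on the frame. We combine them into
\[
 \sE=\exp\Big(-\pi|\xi|^2+\bm\omega+\frac{\sR}{2\pi}\Big),\qquad
 \sfb=\beta+\frac{\nabla F}{2\pi}.
\]

\subsection{The Weyl lemma}
Let $M'\subset M$ be a submanifold of dimension $m'$, with the induced metric
and $2$-form. Primes will mark the objects attached to $M'$. Let
$p\colon TM|_{M'}\to TM'$ be the orthogonal projection, and orient its fibers
so that $TM'\oplus\ker p=TM$ as oriented bundles. For a Gaussian form $\psi$ on
$TM$, let $p_*\psi$ be the fiber integral of its restriction to $TM|_{M'}$,
with the fiber differentials written last.

\begin{lemma}[Weyl lemma]\label{lem:weyl}
Let $\bm\phi$ be an even section of $\bigwedge T^*M\otimes\bigwedge T^*M$, and
let $\bm\phi'$ be its restriction to $M'$ in both factors. Then
\[
 p_*\tp{\bm\phi\,\sE}=\tp{\bm\phi'\sE'}',\qquad
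 p_*\tp{\sfb\,\bm\phi\,\sE}=\tp{\sfb'\bm\phi'\sE'}'.
\]
\end{lemma}

\begin{proof}
We work on $TM|_{M'}$, in a frame such that $e_1,\dots,e_{m'}$ is a positive
frame of $M'$. Let the indices run over $a,b\le m'<r$, and put
\[
 y_r=\xi_r,\qquad \bm l_r=\sum_a\omega_{ar}\otimes\theta_a,\qquad
 \beta_r=F(e_r,\cdot)|_{M'}.
\]
Write $\bm\omega=\bm\omega_0+\sum_rdy_r\otimes\theta_r$. Then
$\sE=\sE_0\prod_r(1+dy_r\otimes\theta_r)$, where $\sE_0$ is defined like $\sE$
with $\bm\omega_0$ in place of $\bm\omega$. None of $\sfb,\bm\phi,\sE_0$
contains any $dy_r$. In the fiber integrals we may therefore replace $\sE$ by
$\sE_0\bm\sigma$, where
\[
 \bm\sigma=dy_{m'+1}\cdots dy_m\otimes\theta_{m'+1}\cdots\theta_m .
\]
Since $\bm\sigma$ annihilates each $1\otimes\theta_r$, the other factors matter
only modulo these elements. In this sense
\[
 \bm\phi\equiv\bm\phi',\qquad
 \bm\omega_0\equiv\bm\omega'+\sum_ry_r\bm l_r,\qquad
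 \beta\equiv\beta'+\sum_ry_r\beta_r .
\]
The Gauss equation reads
$\Omega_{ab}=\Omega'_{ab}-\sum_r\omega_{ar}\omega_{br}$. For $Y$ tangent to
$M'$, the symmetry of the second fundamental form gives
$\nabla_{e_a}Y=\nabla'_{e_a}Y-\sum_r\omega_{ar}(Y)e_r$, and hence
$(\nabla_{e_a}F)|_{M'}=\nabla'_{e_a}F'-\sum_r\beta_r\omega_{ar}$. Thus
\[
 \sR\equiv\sR'-\frac12\sum_r\bm l_r^2,\qquad
 \nabla F\equiv\nabla'F'-\sum_r\beta_r\bm l_r .
\]
Put $\bm z_r=y_r-\bm l_r/2\pi$. Completing the square, we obtain
\[
 \sE_0\equiv\sE'\prod_re^{-\pi\bm z_r^2},\qquad
 \sfb\equiv\sfb'+\sum_r\beta_r\bm z_r .
\]
The identities $\int_\RR e^{-\pi(y-c)^2}dy=1$ and
$\int_\RR(y-c)e^{-\pi(y-c)^2}dy=0$ hold as power series in $c$. They therefore
hold for the commuting nilpotent elements $c=\bm l_r/2\pi$, and integration
over the $y_r$ gives both formulas.
\end{proof}

\section{Hermitian double forms}

We now define the curvature measures of Theorem \ref{thm:C}. We show that they
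commute with restriction, that the expected ones vanish on a K\"ahler manifold,
and that on $\CC^n$ they are those of (V3).

\subsection{The hermitian intrinsic volumes of a metric and a 2-form}

\begin{definition}\label{def:main}
Let $M$ be a riemannian manifold with a $2$-form $F$. For $0\le2q\le k$ put
\[
 \sW=\sg+1\otimes F-F\otimes1,\qquad
 \bm\phi_{k,q}=\frac{F^q}{q!}\,\frac{\sW^{k-q}}{(k-q)!},
\]
and define
\[
 \Delta^M_{k,q}=\big[\tp{\bm\phi_{k,q}\sE}\big],\qquad
 \mu^M_{k,q}=\glob\Delta^M_{k,q},\qquad
 N^M_{k,q}=\frac1{k-2q}\big[d\tp{\sfb\,\bm\phi_{k,q}\sE}\big],
\]
the last only for $2q<k$.
\end{definition}

\begin{proposition}\label{prop:restrict}
If $M'\subset M$ is a submanifold with the induced metric and $2$-form, then
$\Delta^M_{k,q}|_{M'}=\Delta^{M'}_{k,q}$ and $N^M_{k,q}|_{M'}=N^{M'}_{k,q}$.
\end{proposition}

\begin{proof}
For $A\subset M'$ we have $\Nor(A)=p^{-1}\Nor'(A)$, oriented as base times
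fiber. Hence $\int_{\Nor(A)}\rho\,\psi=\int_{\Nor'(A)}\rho\,p_*\psi$ for every
form $\rho$ on $M'$ and every Gaussian form $\psi$. Take $\rho=f$ and
$\rho=df$, and apply Lemma \ref{lem:weyl} and \eqref{eq:stokes}.
\end{proof}

\subsection{Relations on a K\"ahler manifold}
A K\"ahler manifold is always equipped with its K\"ahler form
$F=g(J\cdot,\cdot)$. Then $\nabla F=0$, so $\sfb=\beta$. In a unitary frame,
meaning that $e_{2j}=Je_{2j-1}$, we have $F=\sum_j\theta_{2j-1}\theta_{2j}$.
Accordingly $\sW=\sw_1+\dots+\sw_n$, where
\[
 \sw_1=(\theta_1\otimes\theta_1+\theta_2\otimes\theta_2)
 +(1\otimes\theta_1\theta_2-\theta_1\theta_2\otimes1)
\]
and $\sw_j$ is formed in the same way from $\theta_{2j-1},\theta_{2j}$. The two
brackets have product zero, and their squares are
$2\,\theta_1\theta_2\otimes\theta_1\theta_2$ and its negative. Therefore
$\sw_j^2=0$. Since the $\sw_j$ commute,
\begin{equation}\label{eq:nilpotent}
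 \sW^n=n!\,\sw_1\cdots\sw_n,\qquad\sW^{n+1}=0 .
\end{equation}

\begin{proposition}\label{prop:vanish}
Let $M$ be a K\"ahler manifold of complex dimension $n$. Then
$\Delta^M_{k,q}=0$ if $k-q>n$, and $N^M_{k,q}=0$ if $k-q\ge n$.
\end{proposition}

\begin{proof}
If $k-q>n$, then $\bm\phi_{k,q}=0$ by \eqref{eq:nilpotent}.

Let $k-q=n$. By \eqref{eq:stokes} it suffices to show that the component of
degree $2n$ of $\psi=df\,\tp{\beta\bm\phi_{k,q}\sE}$ vanishes on $\Nor(A)$. On
the zero section $\beta=0$. Elsewhere the radial field
$X=\sum_i\xi_i\,\partial/\partial\xi_i$ is nonzero and tangent to $\Nor(A)$, so
it is enough to prove $\iota_X\psi=0$. Given $\xi\ne0$, choose a unitary frame
with $\xi=|\xi|e_1$. At $\xi$ we have
\[
 \beta=|\xi|\,\theta_2\otimes1,\qquad
 \iota_X\bm\omega=|\xi|\,(1\otimes\theta_1),
\]
while $\iota_X$ annihilates $df$, $\beta$, $\bm\phi_{k,q}$ and $\sR$. By
\eqref{eq:nilpotent}, each term of $\iota_X(df\,\beta\bm\phi_{k,q}\sE)$
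therefore contains both $\theta_2\otimes\theta_1$ and one of the four terms of
$\sw_1$ as factors. Each of these four products is zero.
\end{proof}

\subsection{The flat case}

\begin{proposition}\label{prop:flat}
If $k-q\le n$, then $\Delta^{\CC^n}_{k,q}=\Delta_{k,q}$ and
$N^{\CC^n}_{k,q}=N_{k,q}$.
\end{proposition}

\begin{proof}
Here $\sE=e^{-\pi|\xi|^2}e^{\bm\omega}$ with
$\bm\omega=\sum_id\xi_i\otimes dx_i$. For $n=1$ we have $\sW^2=0$,
$\vartheta^2=\vartheta\,d\beta=0$, and
\[
 \tp{e^{\bm\omega}}=\vartheta,\qquad
 \tp{\sW e^{\bm\omega}}=1+d\beta-F\vartheta=e^{d\beta}.
\]
This proves the case $n=1$ of the identity
\[
 \tp{e^{\lambda\sW+\bm\omega}}=\lambda^ne^{\vartheta/\lambda+d\beta},
 \qquad\lambda\ne0 .
\]
The general case follows by taking the product over the $n$ coordinate lines.
Comparing coefficients of $\lambda^{k-q}$ gives
\[
 \tp{\bm\phi_{k,q}\sE}
 =e^{-\pi|\xi|^2}\,\frac{F^q\,\vartheta^{n-k+q}}{q!\,(n-k+q)!}\,e^{d\beta}.
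\]
Keeping the components of degree $2n$ in Definition \ref{def:main}, we find
\[
 \Delta^{\CC^n}_{k,q}=\big[e^{-\pi|\xi|^2}\Theta_{k,q}\big],\qquad
 N^{\CC^n}_{k,q}=\big[d(e^{-\pi|\xi|^2}\Xi_{k,q})\big]
 =\Delta^{\CC^n}_{k,q}+\big[d(e^{-\pi|\xi|^2})\,\Xi_{k,q}\big].
\]
If $k=2n$, then $\Theta_{k,q}$ is the volume form of $\CC^n$ and we are done.
Otherwise $\Theta_{k,q}$ and $\Xi_{k,q}$ are homogeneous of degree $j=2n-k>0$
under dilation of the fibers. Since
\[
 \int_0^\infty e^{-\pi r^2}d(r^j)=-\int_0^\infty r^j\,d(e^{-\pi r^2})
 =\frac1{\kappa_j}=\frac1{\kappa_j}\int_0^1d(r^j),
\]
integration along rays gives $[e^{-\pi|\xi|^2}\Theta_{k,q}]=\Delta_{k,q}$ and
$[d(e^{-\pi|\xi|^2})\,\Xi_{k,q}]=-B_{k,q}$.
\end{proof}

\section{The K\"ahler-Lipschitz-Killing algebra}

In this section we prove Theorem \ref{thm:C} and deduce Theorems \ref{thm:A}
and \ref{thm:B}.

By (V3) and Propositions \ref{prop:restrict} and \ref{prop:flat}, restriction
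from $\CC^{n+1}$ to $\CC^n$ is bijective on invariant valuations and curvature
measures of degree $k<n$, and sends each basis element to the one of the same
name. Hence $\Val^{\U(\infty)}$ has the basis $\mu_{k,q}$, $0\le2q\le k$, and
$\Curv^{\U(\infty)}$ has the basis consisting of the $\Delta_{k,q}$,
$0\le2q\le k$, and the $N_{k,q}$, $0\le2q<k$. Extending Definition
\ref{def:main} linearly, we obtain maps $\mu\mapsto\mu^M$ and
$\Phi\mapsto\Phi^M$. By the same two propositions they satisfy (1) and (2) of
Theorem \ref{thm:C}.

\subsection{Products}
Recall Nash's theorem \cite{nash56}: every smooth riemannian manifold has a
smooth isometric embedding in some $\RR^L$.

\begin{lemma}[Embedding lemma]\label{lem:embed}
Let $F$ be a closed $2$-form on a riemannian manifold $(M,g)$. Every point has
a neighborhood $U$ such that, for all sufficiently small $\eps>0$, there is a
smooth embedding of $U$ in some $\CC^N$ that pulls back the euclidean metric to
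$g$ and the K\"ahler form to $\eps F$.
\end{lemma}

\begin{proof}
By the Poincar\'e lemma, $F=\sum_{i=1}^mda_i\,dx_i$ on a coordinate ball $U$,
for some functions $a_i$. The map $u=(a_i+\sqrt{-1}\,x_i)_i\colon U\to\CC^m$ is
an embedding and pulls back the K\"ahler form to $F$. Let $g_u$ be the metric
that it induces. After shrinking $U$, the tensor $g-\eps g_u$ is positive
definite for all small $\eps>0$. Let $v\colon U\to\RR^L\subset\CC^L$ be
isometric for this metric. The K\"ahler form vanishes on $\RR^L$, so
$(\sqrt\eps\,u,v)\colon U\to\CC^{m+L}$ is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
It remains to prove (3). By (V1) and (V2) we may replace $M$ by a set $U$ as in
Lemma \ref{lem:embed}. Write $U_\eps=(U,g,\eps F)$. For small $\eps>0$ this is
a submanifold of some $\CC^N$, so (1), (2) and (V1) give
\[
 \mu^{U_\eps}\cdot\Phi^{U_\eps}
 =\big(\mu^{\CC^N}\cdot\Phi^{\CC^N}\big)\big|_U
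 =(\mu\cdot\Phi)^{\CC^N}\big|_U=(\mu\cdot\Phi)^{U_\eps}.
\]
By Definition \ref{def:main} and bilinearity of the product, both ends are
polynomials in $\eps$ with coefficients in the vector space $\calC(U)$. They
agree on an interval, hence also at $\eps=1$. The same argument applies with a
valuation $\nu$ in place of $\Phi$, and it gives $\chi^M=\chi$ because $\chi$
restricts to $\chi$.
\end{proof}

\subsection{Structure of $\KLK(M)$ and $\widetilde{\KLK}(M)$}
Let $M$ be a K\"ahler manifold of complex dimension $n$. By (V3) and
Proposition \ref{prop:vanish} for $\CC^n$, the kernel of the projection
$\Curv^{\U(\infty)}\to\Curv^{\U(n)}$ is spanned by the $\Delta_{k,q}$ with
$k-q>n$ and the $N_{k,q}$ with $k-q\ge n$. Likewise, the kernel of
$\Val^{\U(\infty)}\to\Val^{\U(n)}$ is spanned by the $\mu_{k,q}$ with $k-q>n$.
Both projections are onto. By Proposition \ref{prop:vanish} for $M$, the
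formulas
\[
 r_M(\mu^{\CC^n})=\mu^M,\qquad R_M(\Phi^{\CC^n})=\Phi^M
\]
therefore define linear maps $r_M\colon\Val^{\U(n)}\to\calV(M)$ and
$R_M\colon\Curv^{\U(n)}\to\calC(M)$. We let $\KLK(M)$ and
$\widetilde{\KLK}(M)$ be their images.

\begin{proposition}\label{prop:injective}
The maps $r_M$ and $R_M$ are injective.
\end{proposition}

\begin{proof}
Identify an open subset of $M$ with a neighborhood of $0$ in $\CC^n$, in such a
way that some unitary frame $e_i$ of $M$ equals $\partial/\partial x_i$ at $0$.
We claim that for $\Phi\in\Curv_k^{\U(n)}$, $A\subset\CC^n$ and
$f\in C^\infty(\CC^n)$,
\begin{equation}\label{eq:blowup}
 \lim_{\lambda\to0^+}\lambda^{-k}R_M(\Phi)\big(\lambda A,f(\cdot/\lambda)\big)
 =\Phi(A,f).
\end{equation}
Granting this, an element of $\ker R_M$ cannot have a nonzero homogeneous
component of lowest degree, so it is zero. Taking $f=1$ gives the same for
$r_M$.

To prove \eqref{eq:blowup}, let $\Phi$ be $\Delta_{k,q}$ or $N_{k,q}$. By
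\eqref{eq:stokes}, the form that matters is the component of degree $2n$ of
$\tp{\bm\phi_{k,q}\sE}$, or the component of degree $2n-1$ of
$\tp{\beta\bm\phi_{k,q}\sE}$. All terms of $\sE$ have type $(j,j)$, so only the
part of $\bm\phi_{k,q}$ of type $(k,k)$, respectively $(k-1,k+1)$, contributes.
In both cases the form is thus $e^{-\pi|\xi|^2}$ times a polynomial in
$\xi_i,d\xi_i,\theta_i,\omega_{ij},\Omega_{ij}$ which is independent of $M$ and
homogeneous of degree $k$ in the $\theta_i$.

Identify $TM$ with $T^*M$ by the metric, and let $(x,\eta)$ be the usual
cotangent coordinates. In these coordinates $\Nor(A)$ does not depend on the
metric, and $h_\lambda(x,\eta)=(\lambda x,\eta)$ maps $\Nor(A)$ onto
$\Nor(\lambda A)$. As $\lambda\to0$,
\[
 h_\lambda^*\big(\xi_i,\ d\xi_i,\ \lambda^{-1}\theta_i,\ \omega_{ij},\ \Omega_{ij}\big)
 \longrightarrow(\eta_i,\ d\eta_i,\ dx_i,\ 0,\ 0),
\]
and the limits are the corresponding objects of $\CC^n$. Over $A$, the
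coefficients of the pulled back integrands, divided by $\lambda^k$, are
bounded by $Ce^{-|\eta|^2}$ uniformly for small $\lambda$. Dominated
convergence gives \eqref{eq:blowup}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The maps $r_M$ and $R_M$ are determined by the K\"ahler structure alone. They
respect products by Theorem \ref{thm:C}(3) and are injective by Proposition
\ref{prop:injective}. Hence $\KLK(M)$ is a subalgebra isomorphic to
$\Val^{\U(n)}$, and $\widetilde{\KLK}(M)$ is a module over it isomorphic to
$\Curv^{\U(n)}$.

A holomorphic isometric embedding $M'\hookrightarrow M$ preserves the metric
and the K\"ahler form. Theorem \ref{thm:C}(2), applied to this embedding and to
$\CC^{n'}\subset\CC^n$, gives
\[
 R_M(\Phi^{\CC^n})|_{M'}=\Phi^M|_{M'}=\Phi^{M'}
 =R_{M'}(\Phi^{\CC^{n'}})=R_{M'}\big(\Phi^{\CC^n}|_{\CC^{n'}}\big)
\]
for all $\Phi\in\Curv^{\U(\infty)}$. Every element of $\widetilde{\KLK}(M')$
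has the form $\Phi^{M'}$, so restriction is onto. The same holds for
valuations.
\end{proof}

\subsection{Complements}
The following remarks are not used above.

\begin{remark}\label{rem:nash}
Nash's theorem can be replaced by the elementary twisting device of
\cite{nash54}, together with the continuity of the Alesker product
\cite[\S3]{alesker_survey}. Fix a small $\eps>0$ and a point $x\in U$, and put
$h=g-\eps g_u$. Choose linear functions $l_j$ of the coordinates such that the
$dl_j^2$ form a basis of the quadratic forms. Their sum is positive definite,
so after a linear substitution in the $l_j$ it equals $h_x$. Near $x$ we then
have $h=\sum_jc_j^2\,dl_j^2$ with smooth functions $c_j>0$. The map
\[
 v_\delta=\big(\delta c_j\cos(l_j/\delta),\ \delta c_j\sin(l_j/\delta)\big)_j
\]
induces $h+\delta^2\sum_jdc_j^2$. Using $v_\delta$ in place of $v$ shows that
Theorem \ref{thm:C}(3) holds near $x$ for the metric
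$g+\delta^2\sum_jdc_j^2$ and the form $\eps F$. Let $\delta\to0$. The forms on
$M$ and on its cosphere bundle that represent our valuations $\mu^M$ and
$\Phi^M(\cdot,f)$ converge with all derivatives on compact sets. So (3) holds
near $x$ for $(g,\eps F)$, and by (V2) it holds on $U_\eps$.
\end{remark}

\begin{remark}
On a K\"ahler manifold, our $\Delta^M_{k,q}$ and $\Delta^M_{k,q}-N^M_{k,q}$ are
the curvature measures denoted $\Delta^M_{k,q}$ and $B^M_{k,q}$ in \cite{bfsw}.
In particular the two constructions give the same $r_M$ and $R_M$. Indeed, by
the structure equations and the Bianchi identities, both are represented by
forms whose coefficients, in the horizontal and vertical splitting, are
universal polynomials in the curvature tensor. The vanishing of a curvature
measure is a pointwise linear condition on these coefficients
\cite[\S2.2]{bfs}. The two constructions agree on complex submanifolds of
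$\CC^N$, since both restrict from the flat ones. By the pointwise embedding
lemma of \cite{bfsw}, the curvature tensors of such submanifolds fill an open
set of K\"ahler curvature tensors, so the constructions agree everywhere.
\end{remark}

\section{Open problems}

\begin{enumerate}
\item Definition \ref{def:main} and Proposition \ref{prop:restrict} do not
require $F$ to be closed, whereas Lemma \ref{lem:embed} does. What algebra do
the $\mu^M_{k,q}$ generate when $dF\ne0$, for instance on a hermitian manifold?
\item Is there a version of Theorem \ref{thm:C} for several closed $2$-forms
that yields a canonical algebra of valuations on hyperk\"ahler manifolds? This
is related to Problems (4) and (5) of \cite[\S8]{bfsw}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{alesker_un} S. Alesker, \emph{Hard Lefschetz theorem for valuations,
complex integral geometry, and unitarily invariant valuations},
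J. Differential Geom. \textbf{63} (2003), 63--95.

\bibitem{alesker_survey} S. Alesker, \emph{Theory of valuations on manifolds:
a survey}, Geom. Funct. Anal. \textbf{17} (2007), 1321--1341.

\bibitem{alesker_ig} S. Alesker, \emph{Valuations on manifolds and integral
geometry}, Geom. Funct. Anal. \textbf{20} (2010), 1073--1143.

\bibitem{ab} S. Alesker and A. Bernig, \emph{The product on smooth and
generalized valuations}, Amer. J. Math. \textbf{134} (2012), 507--560.

\bibitem{af} S. Alesker and J. H. G. Fu, \emph{Theory of valuations on
manifolds, III. Multiplicative structure in the general case},
Trans. Amer. Math. Soc. \textbf{360} (2008), 1951--1981.

\bibitem{bgv} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and
Dirac operators}, Springer, Berlin, 1992.

\bibitem{bf} A. Bernig and J. H. G. Fu, \emph{Hermitian integral geometry},
Ann. of Math. (2) \textbf{173} (2011), 907--945.

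\bibitem{bfs} A. Bernig, J. H. G. Fu and G. Solanes, \emph{Integral geometry of
complex space forms}, Geom. Funct. Anal. \textbf{24} (2014), 403--492.

\bibitem{bfsw} A. Bernig, J. H. G. Fu, G. Solanes and T. Wannerer, \emph{The
Weyl tube theorem for K\"ahler manifolds}, arXiv:2209.05806.

\bibitem{dl} G. D'Ambra and A. Loi, \emph{A symplectic version of Nash
$C^1$-isometric embedding theorem}, Differential Geom. Appl. \textbf{16}
(2002), 167--179.

\bibitem{fu} J. H. G. Fu, \emph{Intersection theory and the Alesker product},
Indiana Univ. Math. J. \textbf{65} (2016), 1347--1371.

\bibitem{gray} A. Gray, \emph{Tubes}, second edition, Birkh\"auser, Basel, 2004.

\bibitem{mq} V. Mathai and D. Quillen, \emph{Superconnections, Thom classes,
and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem{nash54} J. Nash, \emph{$C^1$ isometric imbeddings},
Ann. of Math. (2) \textbf{60} (1954), 383--396.

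\bibitem{nash56} J. Nash, \emph{The imbedding problem for Riemannian
manifolds}, Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem{park} H. Park, \emph{Kinematic formulas for the real subspaces of
complex space forms of dimension $2$ and $3$}, Ph.D. thesis, University of
Georgia, 2002.

\bibitem{tischler} D. Tischler, \emph{Closed $2$-forms and an embedding theorem
for symplectic manifolds}, J. Differential Geom. \textbf{12} (1977), 229--235.

\bibitem{weyl} H. Weyl, \emph{On the volume of tubes},
Amer. J. Math. \textbf{61} (1939), 461--472.

\end{thebibliography}

\end{document}
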